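\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\,dV}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\db}{\bar{\partial}}
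\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bfseries The stable fixed points of the Ricci flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2mm}
\begin{abstract}
We determine which compact Einstein metrics are stable under the volume-normalized Ricci flow when the solution is not modified by diffeomorphisms. In every dimension $n\geq3$, they are the round spheres and the local maximizers of the Yamabe functional whose first Laplace eigenvalue exceeds twice the Einstein constant $\mu$. No integrability is assumed, and the borderline eigenvalue $2\mu$ is included. Whenever $2\mu$ is not a nonzero eigenvalue, convergence modulo diffeomorphisms implies convergence. We also show that convergence to a stable Einstein metric can be slower than any prescribed power of time, for an open set of initial metrics on a four-manifold.
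\end{abstract}

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n\geq3$. The fixed points of Hamilton's volume-normalized Ricci flow \cite{Ham82},
\begin{align}\label{flow}
\dot g=-2\ric_g+\frac2n r_g\, g,\qquad r_g=\frac{1}{\vol(M,g)}\int_M\scal_g\dv_g,
\end{align}
are the Einstein metrics. In this paper we find a necessary and sufficient condition for such a fixed point to be stable.

The first stability theorems assumed that the linearized flow is strictly stable, or that it is weakly stable and its kernel is tangent to a manifold of Einstein metrics \cite{Ye93,GIK02,Ses06,Has12}. In these situations the flow converges exponentially fast. The integrability hypothesis was removed by means of {\L}ojasiewicz--Simon inequalities for Perelman's entropies, by Sun and Wang for the K\"ahler--Ricci flow \cite{SW15}, by Haslhofer and M\"uller for Ricci-flat metrics \cite{HM14}, and by Kr\"oncke for general Einstein metrics \cite{Kro20}.

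Kr\"oncke's conditions involve two invariants of an Einstein metric $g_E$ with $\ric_{g_E}=\mu g_E$. One is the smallest nonzero eigenvalue $\lambda_1$ of the Laplacian. The other is the Yamabe functional
\begin{align*}
Y(g)=\inf_{\tilde g\in[g]}S(\tilde g),\qquad S(g)=\vol(M,g)^{2/n-1}\int_M\scal_g\dv_g .
\end{align*}
Suppose $g_E$ is not a round sphere. If it is a local maximizer of $Y$ and $\lambda_1>2\mu$, he shows that nearby solutions converge at a polynomial rate after being pulled back by suitable diffeomorphisms. If it is not a local maximizer of $Y$, or if $\lambda_1<2\mu$, he constructs an ancient solution emerging from it.

Three questions remain. Do the solutions themselves converge? What happens when $\lambda_1=2\mu$? Is the polynomial rate a feature of the flow, or only of the proof? We answer all three for equation \eqref{flow} itself. Unless stated otherwise, neighbourhoods and local maxima refer to the $C^\infty$-topology.

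\begin{defn}\label{defstable}
An Einstein metric $g_E$ is \emph{$C^0$-stable} if for every $\epsilon>0$ it has a neighbourhood $\cV$ such that every solution of \eqref{flow} starting in $\cV$ satisfies $\|g(t)-g_E\|_{C^0}\leq\epsilon$ for as long as it exists.

It is \emph{strongly stable} if every neighbourhood $\cU$ of $g_E$ contains a neighbourhood $\cV$ such that every solution starting in $\cV$ exists for all $t\geq0$, stays in $\cU$, and converges in $C^\infty$ to an Einstein metric.
\end{defn}

\begin{thm}[Classification]\label{ThmA}
Let $(M,g_E)$ be a closed connected Einstein manifold of dimension $n\geq3$ with Einstein constant $\mu$. The following are equivalent.
\begin{itemize}
\item[(i)] $g_E$ is $C^0$-stable.
\item[(ii)] $g_E$ is strongly stable.
\item[(iii)] Either $(M,g_E)$ is a round sphere, or $g_E$ is a local maximizer of the Yamabe functional and $\lambda_1>2\mu$.
\end{itemize}
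\end{thm}

The convergence part does not depend on stability. Call $g_E$ \emph{nonresonant} if $2\mu$ is not a nonzero eigenvalue of its Laplacian. This is automatic if $\mu\leq0$.

\begin{thm}[Convergence in a fixed gauge]\label{ThmB}
Let $g_E$ be nonresonant. There exist $\epsilon,\alpha>0$ with the following property. Let $g(t)$ be a solution of \eqref{flow} on $[0,\infty)$ or on $(-\infty,0]$ such that each $g(t)$ is isometric to a metric $\epsilon$-close to $g_E$ in $C^5$. Then there is an Einstein metric $g_\infty$ with
\begin{align*}
\|g(t)-g_\infty\|_{C^k}=O(|t|^{-\alpha})\qquad\text{as }|t|\to\infty,\text{ for every }k .
\end{align*}
In particular, a solution which converges smoothly to $g_E$ modulo diffeomorphisms converges smoothly without them.
\end{thm}

Nonresonance cannot be dropped. Tian's deformations of the Mukai--Umemura threefold have no K\"ahler--Einstein metric \cite{Tia97}, so the K\"ahler--Ricci flow on them cannot converge. Modulo diffeomorphisms it does converge to an Einstein metric \cite{SW15}.

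Closest to Theorem \ref{ThmB} are Haslhofer's estimate for the motion in gauge directions near integrable Ricci-flat metrics \cite{Has12}, and the convergence results of Phong and Sturm in the K\"ahler case \cite{PS06}. Convergence modulo diffeomorphisms near shrinking solitons is studied in \cite{SW15,Ach12,CL25}.

At the borderline, the linearization of \eqref{flow} has a nilpotent Jordan block. It produces a drift whose size does not shrink with the initial perturbation.

\begin{thm}[Drift at the borderline]\label{ThmC}
Let $g_E$ be a local maximizer of $Y$ with $\lambda_1=2\mu$, and let $\Delta\psi=2\mu\psi$. There exist $s_0,C>0$ such that for all small $\epsilon>0$ the solution $g_\epsilon(t)$ of \eqref{flow} starting at $(1+\epsilon\psi)g_E$ exists on $[0,s_0/\epsilon]$ and satisfies
\begin{align*}
\left|\log\frac{dV_{g_\epsilon(s/\epsilon)}}{dV_{g_E}}+(n-2)\mu s\,\psi\right|\leq C(s^2+\epsilon),\qquad 0\leq s\leq s_0 .
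\end{align*}
\end{thm}

A positive K\"ahler--Einstein metric with a nonzero holomorphic vector field has $\lambda_1=2\mu$, by Matsushima's theorem. A K\"ahler--Einstein surface with $\mu<0$ maximizes $Y$, by a theorem of LeBrun \cite{LeB99}. Hence Theorem \ref{ThmA} gives the following.

\begin{cor}\label{CorK}
In complex dimension at least two, no positive K\"ahler--Einstein metric with a nonzero holomorphic vector field is $C^0$-stable. Every compact K\"ahler--Einstein surface with negative scalar curvature is strongly stable, whether or not its complex deformations are obstructed.
\end{cor}

Obstructed surfaces also answer the question about rates. They show that there is no universal exponent, even in dimension four and even modulo diffeomorphisms.

\begin{thm}[Arbitrarily slow convergence]\label{ThmD}
For every $\alpha>0$ there exist a strongly stable Einstein four-manifold $(M,g_E)$, a neighbourhood $\cU$ of $g_E$, and an open set $\cW\subset\cU$ with $g_E$ in its closure, such that the following holds. Every solution of \eqref{flow} starting in $\cW$ stays in $\cU$ and converges to an Einstein metric, but for all sufficiently large $t$,
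\begin{align*}
\|\varphi^*g(t)-g'\|_{L^2}\geq t^{-\alpha}
\end{align*}
for every Einstein metric $g'\in\cU$ and every diffeomorphism $\varphi$ with $\varphi^*g(t)\in\cU$.
\end{thm}

That nonintegrability causes slow convergence goes back to Adams and Simon \cite{AS88}. Slowly converging Yamabe flows were constructed by Carlotto, Chodosh and Rubinstein \cite{CCR15}. Our examples come from Vakil's theorem on singularities of deformation spaces \cite{Vak06}.

The main tool is a Lyapunov functional for the unmodified flow \eqref{flow}. It is the Einstein--Hilbert action corrected by a quadratic expression in the scalar curvature which involves $(\Delta-\frac2nr_g)^{-1}$. It treats all signs of $\mu$ at once, and it exists near $g_E$ precisely because $g_E$ is nonresonant. It is introduced in Section \ref{secLyap} and combined with a gradient inequality in Sections \ref{secLoj} and \ref{secStab}. Instability is proved in Section \ref{secInst} and slow convergence in Section \ref{secSlow}.

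\begin{rem}
We do not decide whether a metric with $\lambda_1=2\mu$ can be stable in the weaker sense of \cite{Kro20}, that is, modulo diffeomorphisms. The drift in Theorem \ref{ThmC} is a motion along the diffeomorphism orbit to leading order. For instability modulo diffeomorphisms in particular borderline cases, see \cite{Kro20,Hal19,HMW21}.
\end{rem}

\section{Notation and conventions}\label{secNot}
We write $\Delta=-\tr\nabla^2$ for the Laplacian on functions, $\delta$ for the negative divergence, and $\delta^*$ for its formal adjoint. The Lichnerowicz Laplacian is $\Delta_L$, and the Einstein operator of $g_E$ is $\Delta_E=\Delta_L-2\mu$. With $\Delta_H$ the Hodge Laplacian, we have
\begin{align}\label{commute}
\Delta_E(ug_E)=((\Delta-2\mu)u)g_E,\qquad \Delta_E\delta^*\omega=\delta^*(\Delta_H-2\mu)\omega,
\end{align}
and the adjoint identities for $\tr$ and $\delta$. The kernel of $\Delta_E$ on transverse traceless tensors is denoted by $\cK$, and the $L^2$-projection onto it by $\pi$. For these facts and for variational formulas we refer to \cite{Bes87}.

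For a metric $g$ we put
\begin{align*}
Z=\ric-\frac rn g,\qquad \rho=\tr Z=\scal-r ,
\end{align*}
so that \eqref{flow} reads $\dot g=-2Z$. Norms without a subscript are $L^2$-norms. The flow preserves volume and commutes with rescaling. We therefore assume that $g_E$ and all solutions have volume one, except in the proof of Theorem \ref{ThmC}, where the volume plays no role. We put $S_E=S(g_E)=n\mu$.

Let $\cU_\epsilon$ be the set of unit-volume metrics with $\|g-g_E\|_{C^5}<\epsilon$, and let $\cN_\epsilon$ be the set of metrics isometric to a member of $\cU_\epsilon$. On $\cN_\epsilon$, the Sobolev constants are uniformly bounded and $\|Z\|_{C^0}\leq C\epsilon$.

Fix $\gamma\in(0,1)$, and let $\cS$ be the space of symmetric two-tensors $h$ with $\delta h=0$ and $\int_M\tr h\dv=0$, taken with respect to $g_E$. We use Ebin's slice theorem \cite{Ebi70} in the following form. If $g$ is $C^5$-close to $g_E$, there are a diffeomorphism $\varphi$ close to the identity and a number $c$ close to $1$ with
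\begin{align}\label{slice}
c\,\varphi^*g=g_E+h,\qquad h\in\cS,
\end{align}
and $h$ is small in $C^{2,\gamma}$. If $g_E$ has no Killing fields, then $(\varphi,c)$ is unique and depends smoothly on $g$ in smooth families. In that case, the tensors $h$ belonging to two isometric metrics near $g_E$ differ by an isometry of $g_E$.

Finally, we use three standard properties of the flow \cite{Ham82,Shi89,BGI20}. On compact time intervals it depends continuously on the initial metric. It can be continued as long as the curvature is bounded. A curvature bound on $[a-1,b]$ gives bounds for all covariant derivatives of the curvature on $[a,b]$, independent of $b-a$.

\section{A Lyapunov functional}\label{secLyap}
The first variation of the normalized Einstein--Hilbert action is
\begin{align}\label{firstvar}
S'_g(h)=-\vol(M,g)^{2/n-1}\int_M\left\langle Z-\tfrac12\rho g,h\right\rangle\dv .
\end{align}
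Put $A=\Delta-\frac2nr$. From \eqref{firstvar} and the evolution equation of the scalar curvature, a unit-volume solution of \eqref{flow} satisfies
\begin{align}\label{evol}
\dot r=2\|Z\|^2-\|\rho\|^2,\qquad \dot\rho=-A\rho+2|Z|^2-\dot r,\qquad \frac{d}{dt}dV=-\rho\dv .
\end{align}
Thus $S=r$ fails to be monotone only because of the term $\|\rho\|^2$. The second equation shows how to compensate for it.

Assume that $g_E$ is nonresonant. For $g\in\cN_\epsilon$ with $\epsilon$ small, $A$ is then invertible on functions of mean zero, with uniform estimates. Let $u$ be the solution of $Au=\rho$ with mean zero. It satisfies $\|u\|_{H^1}\leq C\|\rho\|$ and $\|u\|_{C^0}\leq C\|\rho\|_{C^0}$. For a constant $\Lambda\geq1$, define
\begin{align*}
B(g)=\int_M\rho\,u\dv,\qquad \cE(g)=S(g)-\Lambda B(g).
\end{align*}
Both functionals are invariant under diffeomorphisms, and
\begin{align}\label{EminusS}
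|\cE(g)-S(g)|\leq C\|Z\|^2 .
\end{align}

\begin{prop}[Monotonicity]\label{monotone}
Let $g_E$ be nonresonant. For every $\Lambda\geq1$ there is an $\epsilon>0$ such that every solution of \eqref{flow} satisfies
\begin{align*}
\frac{d}{dt}\cE(g(t))\geq\|Z\|^2
\end{align*}
as long as $g(t)\in\cN_\epsilon$.
\end{prop}
\begin{proof}
We can write
\begin{align*}
B=\int_M\left(2\rho u-|\nabla u|^2+\tfrac2nru^2\right)\dv .
\end{align*}
The right hand side is stationary with respect to $u$, because $Au=\rho$. We may therefore differentiate it with $u$ held fixed:
\begin{align*}
\dot B=\int_M\left[2\dot\rho u-2Z(\nabla u,\nabla u)+\tfrac2n\dot ru^2-\rho\left(2\rho u-|\nabla u|^2+\tfrac2nru^2\right)\right]\dv .
\end{align*}
By \eqref{evol} and $\int_Mu\dv=0$, the first term contributes $-2\|\rho\|^2+4\int_M|Z|^2u\dv$. The estimates for $u$ show that $\int_M|Z|^2u\dv$ and all remaining terms are bounded by $C\|Z\|_{C^0}\|Z\|^2$. Hence
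\begin{align*}
\frac{d}{dt}\cE\geq2\|Z\|^2+(2\Lambda-1)\|\rho\|^2-C\Lambda\epsilon\|Z\|^2,
\end{align*}
which proves the claim for small $\epsilon$.
\end{proof}

\begin{prop}[Local maximality]\label{localmax}
Let $g_E$ be a local maximizer of $Y$ with $\lambda_1>2\mu$. If $\Lambda$ is large enough, then $\cE(g)\leq S_E$ for all unit-volume metrics $g$ in a neighbourhood of $g_E$.
\end{prop}
\begin{proof}
The hypothesis implies $\lambda_1>\frac{n}{n-1}\mu$. In particular, $g_E$ is not a round sphere. By Koiso's decomposition theorem \cite[Theorem 2.5]{Koi79}, every $g$ near $g_E$ is conformal to a unit-volume metric
\begin{align*}
\bar g=(1+v)^{4/(n-2)}g
\end{align*}
of constant scalar curvature $\bar r$, with $v$ small in $C^{2,\gamma}$. By \cite[Theorem C]{BWZ04}, constant scalar curvature metrics near a non-round Einstein metric are Yamabe minimizers. Therefore $\bar r=Y(g)\leq S_E$. It remains to show that $r-\bar r\leq CB(g)$.

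With $p=\frac{2n}{n-2}$ and $a=\frac{4(n-1)}{n-2}$, we have
\begin{align}\label{yamabeeq}
a\Delta v+\scal\,(1+v)=\bar r(1+v)^{p-1},\qquad\int_M(1+v)^p\dv=1 .
\end{align}
The second equation gives $\int_Mv\dv=O(\|v\|^2)$. Integrating the first one, we obtain
\begin{align}\label{rdiff}
r-\bar r=-\int_M\rho v\dv+O(\|v\|^2).
\end{align}
Next we multiply the first equation in \eqref{yamabeeq} by $v$ and integrate. As $g\to g_E$, each of $\scal$, $r$ and $\bar r$ tends to $n\mu$, so
\begin{align*}
a\left(\|\nabla v\|^2-\tfrac{n\mu}{n-1}\|v\|^2\right)=-\int_M\rho v\dv+o(1)\|v\|^2 .
\end{align*}
Since $\lambda_1>\frac n{n-1}\mu$ and the mean of $v$ is $o(1)\|v\|$, this yields $\|v\|_{H^1}^2\leq C|\int_M\rho v\dv|$.

Because $\lambda_1>2\mu$, the operator $A$ is positive on functions of mean zero, so $B\geq c\|u\|_{H^1}^2$. Thus
\begin{align*}
\left|\int_M\rho v\dv\right|=\left|\int_M(Au)v\dv\right|\leq C\sqrt B\,\|v\|_{H^1}.
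\end{align*}
It follows that $\|v\|_{H^1}\leq C\sqrt B$, and \eqref{rdiff} gives $r-\bar r\leq CB$.
\end{proof}

From now on $\Lambda$ is fixed. It is chosen according to Proposition \ref{localmax} if the hypotheses of that proposition hold, and $\Lambda=1$ otherwise.

\section{A {\L}ojasiewicz--Simon inequality}\label{secLoj}
We apply Simon's reduction method \cite{Sim83} to the functional $S$. We include the argument because the intermediate estimates are needed in Section \ref{secSlow}.

\begin{prop}\label{reduction}
Let $g_E$ be nonresonant. There is a real analytic function $f$, defined near $0\in\cK$, with $f(0)=S_E$ and the following property. If $g\in\cU_\epsilon$ with $\epsilon$ small, $h$ is as in \eqref{slice}, and $\xi=\pi h$, then
\begin{align*}
|S(g)-f(\xi)|\leq C\|Z\|^2,\qquad|\nabla f(\xi)|\leq C\|Z\| .
\end{align*}
\end{prop}
\begin{proof}
Let $\cS^{k,\gamma}$ be the space of $C^{k,\gamma}$-tensors satisfying the two conditions that define $\cS$. Put $F(h)=S(g_E+h)$ for small $h\in\cS^{2,\gamma}$, and let $N(h)\in\cS^{0,\gamma}$ be the $L^2(g_E)$-gradient of $F$.

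By \eqref{firstvar}, $N(h)$ is obtained from $Z-\frac12\rho g$ by a pointwise linear map followed by the orthogonal projection onto $\cS$. This projection is bounded on $C^{0,\gamma}$ and on $L^2$. Hence $N$ is analytic, $\|N(h)\|\leq C\|Z(g_E+h)\|$, and with $L=N'(0)$,
\begin{align}\label{lipschitz}
\|N(h_1)-N(h_2)-L(h_1-h_2)\|\leq C(\|h_1\|_{C^2}+\|h_2\|_{C^2})\|h_1-h_2\|_{H^2}.
\end{align}
Writing $w=\tr h$, the variational formulas for the curvature give
\begin{align*}
Lh=-\tfrac12\left(\Delta_Eh-\nabla^2w-((\Delta-\mu)w)g_E\right),\qquad\tr Lh=\tfrac{n-2}{2}(\Delta-\mu)w .
\end{align*}

We claim that $L$ is an isomorphism from $\cK^\perp\cap\cS^{2,\gamma}$ onto $\cK^\perp\cap\cS^{0,\gamma}$, and that $\|h\|_{H^2}\leq C\|Lh\|$ there. By the Lichnerowicz estimate, $\Delta-\mu$ is invertible on functions of mean zero. This gives injectivity, since $Lh=0$ implies $w=0$ and then $h\in\cK$.

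Given $y\in\cK^\perp\cap\cS^{0,\gamma}$, solve $\frac{n-2}2(\Delta-\mu)w=\tr y$ with $w$ of mean zero, and put
\begin{align*}
y'=-2y+\nabla^2w+((\Delta-\mu)w)g_E .
\end{align*}
Then $y'\in\cK^\perp\cap\cS^{0,\gamma}$ and $\tr y'=(\Delta-2\mu)w$. The operator $\Delta_E$ preserves $\cS$, and by nonresonance its kernel in $\cS$ is $\cK$. So we can solve $\Delta_Eh=y'$ in $\cK^\perp\cap\cS^{2,\gamma}$. Taking the trace and using nonresonance again, we find $\tr h=w$. Thus $Lh=y$. The $H^2$-estimate follows from the same two elliptic equations, and the claim is proved.

By the analytic implicit function theorem, there is an analytic map $\Phi$ from a neighbourhood of $0\in\cK$ to $\cS^{2,\gamma}$ with $\Phi(0)=0$, $\pi\Phi(\xi)=\xi$ and $N(\Phi(\xi))\in\cK$. Put $f=F\circ\Phi$, so that $\nabla f=N\circ\Phi$.

For small $h$, let $\xi=\pi h$ and $\eta=h-\Phi(\xi)$. Since $(1-\pi)N(\Phi(\xi))=0$, the claim and \eqref{lipschitz} give $\|\eta\|_{H^2}\leq C\|N(h)\|$. By \eqref{lipschitz} again, $\|N\|\leq C\|N(h)\|$ on the whole segment from $\Phi(\xi)$ to $h$. This bounds $|\nabla f(\xi)|$, and integration along the segment gives $|F(h)-f(\xi)|\leq C\|N(h)\|^2$.
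\end{proof}

\begin{cor}\label{lojasiewicz}
Let $g_E$ be nonresonant. There are $\epsilon,C>0$ and $\sigma\in(\frac12,1)$ such that
\begin{align*}
|\cE(g)-S_E|^\sigma\leq C\|Z\|\qquad\text{for all }g\in\cN_\epsilon .
\end{align*}
\end{cor}
\begin{proof}
Both sides are invariant under diffeomorphisms, so we may assume $g\in\cU_\epsilon$. The finite-dimensional {\L}ojasiewicz inequality gives $|f(\xi)-S_E|^\sigma\leq C|\nabla f(\xi)|$ for some $\sigma\in(\frac12,1)$. Combine this with Proposition \ref{reduction} and \eqref{EminusS}.
\end{proof}

\section{Convergence and stability}\label{secStab}
We write $e(t)=\cE(g(t))-S_E$, and $\|\cdot\|_{C^k,g}$ for the $C^k$-norm defined by a metric $g$. The next lemma uses the interpolation argument of \cite{SW15,HM14,Kro20}. Here it bounds the length of the solution itself.

\begin{lem}\label{length}
Let $g_E$ be nonresonant. There are $\epsilon,\theta>0$ and constants $C_k$ such that every solution which lies in $\cN_\epsilon$ for $t\in[a-1,b]$ satisfies
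\begin{align*}
\int_a^b\|\dot g(t)\|_{C^k,g(t)}\,dt\leq C_k\left(|e(a)|^\theta+|e(b)|^\theta\right).
\end{align*}
\end{lem}
\begin{proof}
Choose $\beta\in(0,1)$ with $\theta=1-\sigma(2-\beta)>0$. All covariant derivatives of $Z$ are uniformly bounded on $[a,b]$. Interpolation \cite[Corollary 12.7]{Ham82} and the Sobolev inequality therefore give
\begin{align}\label{interp}
\|Z\|_{C^k,g(t)}\leq C_k\|Z\|^\beta .
\end{align}
By Proposition \ref{monotone} and Corollary \ref{lojasiewicz},
\begin{align*}
\dot e\geq\|Z\|^{2-\beta}\|Z\|^\beta\geq c_k|e|^{1-\theta}\|Z\|_{C^k,g(t)} .
\end{align*}
So the derivative of $\mathrm{sign}(e)|e|^\theta$ is at least $\theta c_k\|Z\|_{C^k,g(t)}$ wherever $e\neq0$. The function $e$ is monotone, and $Z$ vanishes on any interval on which $e$ does. Integration proves the lemma.
\end{proof}

The $C^k$-norms defined by two metrics agree up to a factor $2$ when the metrics are sufficiently $C^k$-close, where the required closeness depends only on $n$ and $k$. By a continuity argument,
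\begin{align}\label{compare}
\|g(b)-g(a)\|_{C^k,g(a)}\leq2\int_a^b\|\dot g(t)\|_{C^k,g(t)}\,dt
\end{align}
whenever the right hand side is sufficiently small.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Consider a solution on $[0,\infty)$. The function $e$ is bounded and nondecreasing. By Lemma \ref{length}, $\|\dot g\|_{C^k,g(t)}$ is integrable on $[1,\infty)$ for each $k$. By \eqref{compare}, $g(t)$ converges in every $C^k$ to a metric $g_\infty$, which has $Z=0$ and is therefore Einstein.

Corollary \ref{lojasiewicz} shows that $e(t)\to0$, so $e\leq0$. The inequality $\dot e\geq c|e|^{2\sigma}$ then gives $|e(t)|\leq Ct^{-1/(2\sigma-1)}$. Letting $b\to\infty$ in Lemma \ref{length} and \eqref{compare}, we obtain the stated rate with $\alpha=\theta/(2\sigma-1)$. For a solution on $(-\infty,0]$ the argument is the same, with $e\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}, (iii)$\Rightarrow$(ii)]
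Suppose first that $g_E$ is a local maximizer of $Y$ with $\lambda_1>2\mu$. We may assume that $\cU$ is a $C^k$-ball of radius $\epsilon'$ around $g_E$, where $k\geq5$ is so large and $\epsilon'$ so small that Proposition \ref{localmax}, Lemma \ref{length} and Theorem \ref{ThmB} apply on $\cU$.

Choose $\cV$ so that all solutions starting in $\cV$ exist on $[0,1]$ and stay within distance $\epsilon'/4$ of $g_E$ during that time. Let $[0,T)$ be the maximal interval on which such a solution exists and lies in $\cU$. For $1\leq t<T$ we have $e(0)\leq e(1)\leq e(t)\leq0$. Therefore
\begin{align*}
\|g(t)-g(1)\|_{C^k}\leq C|e(0)|^\theta\leq\epsilon'/4,
\end{align*}
after shrinking $\cV$. So the solution stays within distance $\epsilon'/2$ of $g_E$, and $T=\infty$. Theorem \ref{ThmB} gives convergence.

For the round sphere, convergence is classical \cite{Ham82,Hui85}. We add the short argument for the uniform statement. Let $P$ be the trace-free Ricci tensor. The equation $\partial_t\ric=-\Delta_L\ric$ gives
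\begin{align*}
\frac{d}{dt}\|P\|^2=-2\int_M\left\langle\Delta_LP-\tfrac2n\scal\cdot P,P\right\rangle\dv+O(\|Z\|_{C^0})\|P\|^2 .
\end{align*}
On trace-free tensors of the round sphere, $\Delta_L-2\mu=\nabla^*\nabla+\frac{2\mu}{n-1}$. Hence $\frac{d}{dt}\|P\|^2\leq-c\|P\|^2$ in $\cN_\epsilon$.

Pairing the Bianchi identity $\delta P=-\frac{n-2}{2n}d\rho$ with $d\Delta^{-1}\rho$ gives $\|\rho\|\leq C\|P\|$. Thus $\|Z(t)\|\leq Ce^{-ct/2}\|Z(0)\|$ as long as the solution is in $\cN_\epsilon$. By \eqref{interp}, its $C^k$-length after time $1$ is at most $C_k\|Z(0)\|^\beta$, and we conclude as before.
\end{proof}

\section{Instability}\label{secInst}
We first treat the borderline case.

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $\hat g=g_E+h$ solve the Ricci--DeTurck equation
\begin{align*}
\partial_t\hat g=-2Z(\hat g)+\mathrm{Lie}_W\hat g,\qquad W^k=\hat g^{ij}\left(\Gamma_{ij}^k(\hat g)-\Gamma_{ij}^k(g_E)\right),
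\end{align*}
with $h(0)=\epsilon\psi g_E$. Then $g_\epsilon(t)=\varphi_t^*\hat g(t)$, where $\varphi_t$ is generated by $-W$ and $\varphi_0=\mathrm{id}$. The equation has the form
\begin{align*}
\dot h=-\cL h+Q(h),\qquad\cL h=\Delta_Eh+\frac{2\mu}{n}\left(\int_M\tr h\dv\right)g_E .
\end{align*}

The self-adjoint operator $\cL$ is nonnegative. On transverse traceless tensors, this holds because $g_E$ is a local maximizer of $Y$; see \cite[Section 1]{Kro20}. Their orthogonal complement is spanned by the tensors $ug_E$ and $\delta^*\omega$. There the assertion follows from \eqref{commute}, from $\cL g_E=0$, from $\lambda_1=2\mu$, and from Bochner's estimate $\Delta_H\geq2\mu$ on coclosed one-forms. Moreover, $\cL(\psi g_E)=0$.

The norms $\|y\|_l=\|(1+\cL)^{l/2}y\|$ are equivalent to the Sobolev norms. Fix $l>\frac n2+2$. The remainder $Q$ is quasilinear and vanishes to second order, so for small $\|h\|_l$,
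\begin{align*}
\|Q(h)\|_{l-1}\leq C\|h\|_l\|h\|_{l+1}.
\end{align*}
Put $y=h-\epsilon\psi g_E$ and $D^2=\|y\|_{l+1}^2-\|y\|_l^2$. Then $y(0)=0$ and $\dot y=-\cL y+Q(h)$. As long as $\|y\|_l\leq\epsilon$ and $\epsilon$ is small,
\begin{align*}
\frac12\frac{d}{dt}\|y\|_l^2\leq-D^2+C\epsilon(\epsilon+D)(\|y\|_l+D)\leq C\epsilon^2\left(\|y\|_l+\epsilon^2\right).
\end{align*}
This integrates to
\begin{align}\label{ybound}
\|y(t)\|_l\leq C_0\epsilon^2(1+t).
\end{align}
Put $s_0=1/(4C_0)$. For small $\epsilon$ and $t\leq s_0/\epsilon$, the right hand side of \eqref{ybound} is at most $\epsilon/2$. So the solution exists and satisfies \eqref{ybound} on $[0,s_0/\epsilon]$.

The linearization of $\rho$ in the direction $\psi g_E$ is $(n-1)\Delta\psi-n\mu\psi=(n-2)\mu\psi$. Since $H^l\subset C^2$, we obtain
\begin{align*}
\rho_{\hat g(t)}=(n-2)\mu\epsilon\psi+O(\epsilon^2(1+t)).
\end{align*}
Also $|W|\leq C\epsilon$, so $\varphi_t$ moves points by at most $C\epsilon t$. Consequently $\rho_{g_\epsilon(t)}=\rho_{\hat g(t)}\circ\varphi_t$ has the same expansion. The theorem follows by integrating $\partial_t\log dV=-\rho$ from $0$ to $s/\epsilon$.
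\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}, (ii)$\Rightarrow$(i)$\Rightarrow$(iii)]
The first implication is clear. Suppose that $g_E$ is $C^0$-stable and not a round sphere.

Assume that $g_E$ is not a local maximizer of $Y$, or that $\lambda_1<2\mu$. By \cite[Theorem 1.5]{Kro20}, there is a nonstationary solution $g(t)$ of \eqref{flow} on $(-\infty,0]$ which converges to $g_E$ modulo diffeomorphisms as $t\to-\infty$. By the derivative estimates for the curvature and Cheeger--Gromov compactness, there are times $t_i\to-\infty$ and diffeomorphisms $\varphi_i$ with $\varphi_i^*g(t_i)\to g_E$ in $C^\infty$.

Apply $C^0$-stability to the solutions starting at $\varphi_i^*g(t_i)$. For any fixed $t',t''\leq0$, both $\varphi_i^*g(t')$ and $\varphi_i^*g(t'')$ then converge to $g_E$ in $C^0$. The eigenvalues of $g(t')$ with respect to $g(t'')$ are unaffected by the common pullback, so they all equal $1$. Thus $g(t)$ is stationary, a contradiction.

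Hence $g_E$ is a local maximizer of $Y$ and $\lambda_1\geq2\mu$. Suppose that $\lambda_1=2\mu$, and choose an eigenfunction with $\max|\psi|=1$. Fix $s\in(0,s_0]$ so small that $Cs<\frac12(n-2)\mu$, with $C$ from Theorem \ref{ThmC}. Letting $\epsilon\to0$, we find initial metrics converging to $g_E$ whose solutions change the logarithm of the volume element by at least $\frac12(n-2)\mu s$ at some point. This contradicts $C^0$-stability.
\end{proof}

\section{Arbitrarily slow convergence}\label{secSlow}
Let $(M,J)$ be a compact complex surface with ample canonical bundle. By the Aubin--Yau theorem it carries a K\"ahler--Einstein metric $g_E$ of volume one, with $\mu<0$ and K\"ahler form $\omega_E$. We use the following results.

\begin{itemize}
\item[(a)] (LeBrun \cite{LeB95,LeB99}) Every metric on $M$ satisfies $\int_M\scal^2\dv\geq32\pi^2c_1^2(M,J)$. Equality holds for $g_E$, and any metric for which it holds is K\"ahler with respect to a complex structure with the same first Chern class as $J$. In particular, $g_E$ is a local maximizer of $Y$.

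\item[(b)] (Kuranishi \cite{Kur65}) Let $H^1$ be the space of harmonic $T^{1,0}M$-valued $(0,1)$-forms, let $G$ be the Green operator, and let $H$ be the harmonic projection. For small $\zeta\in H^1$, the equation $\phi=\zeta+\frac12\db^*G[\phi,\phi]$ defines a smooth family $J_\zeta$ of almost complex structures. Put $\kappa(\zeta)=H[\phi,\phi]$. Then $J_\zeta$ is integrable if and only if $\kappa(\zeta)=0$. Every complex structure near $J$ is equivalent to such a $J_\zeta$, with $\zeta$ small, by a diffeomorphism near the identity.

\item[(c)] (Koiso \cite{Koi83}, see also \cite[12.98]{Bes87}) Identify elements of $H^1$ with endomorphisms $I$ of $TM$ which anticommute with $J$. Then $I\mapsto g_E(I\cdot,J\cdot)$ is a real isomorphism from $H^1$ onto $\cK$. In particular, the elements of $\cK$ are anti-Hermitian.

\item[(d)] (Vakil \cite[Theorem 1.1]{Vak06}) Up to smooth factors, every singularity of finite type over $\mathbb Z$ occurs in the deformation space of a smooth surface with very ample canonical bundle.
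\end{itemize}

By (a) and Theorem \ref{ThmA}, $g_E$ is strongly stable. It has no Killing fields, so $\xi(g)=\pi h$ is well defined by \eqref{slice} for all $g$ near $g_E$. It is invariant under rescaling, and its derivative at $g_E$ is $\pi$.

\begin{lem}\label{xilip}
Along any smooth path of metrics $g_s$ near $g_E$, we have $|\frac{d}{ds}\xi(g_s)|\leq C\|\partial_sg_s\|$.
\end{lem}
\begin{proof}
Differentiating \eqref{slice} gives
\begin{align*}
\partial_sh=c\,\varphi^*\partial_sg_s+\mathrm{Lie}_X(g_E+h)+b\,(g_E+h)
\end{align*}
for a vector field $X$ and a number $b$. The tensor $\mathrm{Lie}_Xg_E+bg_E$ is orthogonal to $\cS$. By Korn's inequality and the absence of Killing fields, its $L^2$-norm controls $\|X\|_{H^1}+|b|$. Project the equation onto $\cS^\perp$ and absorb the terms containing $h$, which is small in $C^1$. This gives $\|X\|_{H^1}+|b|\leq C\|\partial_sg_s\|$, and hence $\|\partial_sh\|\leq C\|\partial_sg_s\|$.
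\end{proof}

The next lemma turns the whole Kuranishi family, including its nonintegrable members, into approximate Einstein metrics. It uses the Ricci form associated with a volume form and an almost complex structure, compare \cite{GPS20}.

\begin{lem}\label{family}
There is a smooth family of unit-volume metrics $g_\zeta$, defined for small $\zeta\in H^1$ and equal to $g_E$ for $\zeta=0$, with the following properties.
\begin{itemize}
\item[(i)] $\|Z(g_\zeta)\|_{C^0}\leq C|\kappa(\zeta)|$.
\item[(ii)] The map $\zeta\mapsto\xi(g_\zeta)$ is a local diffeomorphism from $H^1$ to $\cK$ at $0$.
\item[(iii)] Every Einstein metric $g$ near $g_E$ satisfies $\xi(g)=\xi(g_\zeta)$ for a small $\zeta$ with $\kappa(\zeta)=0$.
\end{itemize}
\end{lem}
\begin{proof}
Only finitely many derivatives will matter. We write $O(\kappa)$ for a tensor bounded by $C|\kappa(\zeta)|$ together with the required number of derivatives.

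Put $\tau=\db\phi-\frac12[\phi,\phi]$. The Hodge decomposition and the identity $\db[\phi,\phi]=2[\tau,\phi]$ give
\begin{align*}
\tau=-\tfrac12\kappa-\db^*G[\tau,\phi].
\end{align*}
Since $\phi$ is small, $\tau=O(\kappa)$. Thus the Nijenhuis tensor of $J_\zeta$ is $O(\kappa)$.

Let $\Omega$ be a volume form. Choose a local form $\vartheta$ of type $(2,0)$ for $J_\zeta$ with $\vartheta\wedge\bar\vartheta=\Omega$, and write
\begin{align*}
d\vartheta=a\wedge\vartheta+\nu ,
\end{align*}
where $a$ has type $(0,1)$ and $\nu$ has type $(1,2)$. The form $\nu$ is linear in the Nijenhuis tensor. Changing the phase of $\vartheta$ changes $a-\bar a$ by an exact form. Hence
\begin{align*}
\omega(\zeta,\Omega)=\frac{i}{|\mu|}d(a-\bar a)
\end{align*}
is a globally defined closed real two-form. The equation $d^2\vartheta=0$ reads $(da)^{0,2}\wedge\vartheta=-d\nu$, and $(d\bar a)^{0,2}$ is linear in the Nijenhuis tensor. Therefore $\omega^{0,2}=O(\kappa)$, for $\Omega$ in any smooth compact family.

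For $\zeta=0$ and $\Omega=e^wdV_{g_E}$, we have $\omega=\omega_E+\frac{i}{|\mu|}\partial\db w$. Consider the equation
\begin{align*}
\tfrac12\,\omega(\zeta,e^wdV_{g_E})^2=e^wdV_{g_E}.
\end{align*}
Its linearization in $w$ at $(\zeta,w)=(0,0)$ is the invertible operator $-\frac1{2|\mu|}\Delta-1$. By the implicit function theorem and elliptic regularity, it has a smooth family of solutions $w_\zeta$. Let $\omega$ and $\Omega$ now denote the resulting forms, and let $g_\zeta$ be the $J_\zeta$-Hermitian metric with fundamental form $\omega^{1,1}$.

We have $\omega^{1,1}=\omega+O(\kappa)$, so $d\omega^{1,1}=O(\kappa)$ and $dV_{g_\zeta}=(1+O(\kappa))\Omega$. The covariant derivative of $J_\zeta$ is linear in $d\omega^{1,1}$ and the Nijenhuis tensor. Hence $\nabla J_\zeta=O(\kappa)$.

It follows that $\nabla\vartheta=b\otimes\vartheta+O(\kappa)$ for an imaginary one-form $b$, and that $a-\bar a=b+O(\kappa)$. By the Ricci identity, the curvature tensor commutes with $J_\zeta$ up to $O(\kappa)$. The usual K\"ahler computation of the curvature of the canonical bundle then gives
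\begin{align*}
|\mu|\,\omega=i\,db+O(\kappa)=-\ric(J_\zeta\cdot,\cdot)+O(\kappa).
\end{align*}
Thus $\ric=\mu g_\zeta+O(\kappa)$. After rescaling to volume one, we obtain (i). If $\kappa(\zeta)=0$, all error terms vanish and $g_\zeta$ is K\"ahler--Einstein.

To prove (ii), differentiate $g_\zeta(J_\zeta\cdot,J_\zeta\cdot)=g_\zeta$ at $\zeta=0$, and let $I$ be the derivative of $J_\zeta$. The anti-Hermitian part of the derivative of $g_\zeta$ is the symmetrization of $g_E(I\cdot,J\cdot)$. By (c), this tensor is already symmetric and is the $\cK$-component of the derivative. The resulting map $H^1\to\cK$ is an isomorphism.

For (iii), we may assume that $g$ has volume one. Corollary \ref{lojasiewicz} gives $S(g)=S_E$, so equality holds in (a). Thus $g$ is K\"ahler--Einstein, and its K\"ahler form is the $g$-harmonic representative of $[\omega_E]$. This form is close to $\omega_E$, so the complex structure is close to $J$. By (b) and the uniqueness of K\"ahler--Einstein metrics, $g$ is the pullback of some $g_\zeta$ with $\kappa(\zeta)=0$ by a diffeomorphism near the identity. Hence $\xi(g)=\xi(g_\zeta)$.
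\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
Choose an integer $k>2$ with $\frac{1}{k-2}<\alpha$. By (d), we can choose $(M,J)$ so that its Kuranishi space is $\mathrm{Spec}\,\C[x]/(x^k)$ up to smooth factors. Since $\kappa$ vanishes to second order, the Kuranishi space is minimally embedded in $H^1$. So the components of $\kappa$ generate the ideal $(x^k)$, where $x$ is a holomorphic function near $0\in H^1$ with $x(0)=0$ and $dx(0)\neq0$.

By Lemma \ref{family} (ii), the set $\Sigma=\{\xi(g_\zeta):x(\zeta)=0\}$ is a smooth submanifold of $\cK$ of real codimension two. Define
\begin{align*}
\chi(g)=\mathrm{dist}(\xi(g),\Sigma).
\end{align*}
Then $\chi(g_\zeta)$ is comparable to $|x(\zeta)|$. By Lemma \ref{family} (iii), $\chi$ vanishes on all Einstein metrics near $g_E$. The same statement shows that the germ of $\Sigma$ is invariant under the isometries of $g_E$. Therefore $\chi$ takes the same value on isometric metrics near $g_E$.

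Lemma \ref{family} (i) gives
\begin{align}\label{Zzeta}
\|Z(g_\zeta)\|\leq C\chi(g_\zeta)^k .
\end{align}
Every small $\xi\in\cK$ has the form $\xi(g_\zeta)$. So Proposition \ref{reduction} and the {\L}ojasiewicz inequality for $f$ imply
\begin{align*}
|f(\xi)-S_E|\leq C|\nabla f(\xi)|\leq C\,\mathrm{dist}(\xi,\Sigma)^k .
\end{align*}
Put $E=S_E-\cE$ and $z=\|Z\|$. By Propositions \ref{localmax} and \ref{reduction} and by \eqref{EminusS}, there is a small convex neighbourhood $\cU$ of $g_E$ whose unit-volume members satisfy
\begin{align}\label{Ebound}
0\leq E\leq C_1(z^2+\chi^k).
\end{align}
Along solutions in $\cU$, Proposition \ref{monotone} and Lemma \ref{xilip} give
\begin{align}\label{odes}
\dot E\leq-z^2,\qquad|\dot\chi|\leq C_2z ,
\end{align}
where the second inequality holds wherever $\chi>0$. We shrink $\cU$ so that $2kC_1C_2\chi^{k/2-1}<1$ on $\cU$. This is possible because $k>2$.

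Choose an open neighbourhood $\cV$ of $g_E$ whose solutions stay in $\cU$ and converge. Let $\cW$ be the set of metrics in $\cV$ whose unit-volume rescalings lie in $\cV$ and satisfy
\begin{align}\label{region}
E<2C_1\chi^k .
\end{align}
This set is open. By \eqref{Zzeta} and \eqref{Ebound}, it contains $g_\zeta$ for all small $\zeta$ with $x(\zeta)\neq0$. So $g_E$ lies in its closure.

Consider a unit-volume solution starting in $\cW$. If \eqref{region} holds at time $t$, then \eqref{odes} and the Cauchy--Schwarz inequality give, for all $t'\geq t$,
\begin{align*}
|\chi(t')-\chi(t)|\leq C_2\int_t^{t'}z\leq C_2\sqrt{(t'-t)E(t)}\leq C_3\sqrt{t'-t}\;\chi(t)^{k/2}.
\end{align*}
Consequently, with $c=1/(4C_3^2)$,
\begin{align}\label{halving}
\chi(t')>\tfrac12\chi(t)\qquad\text{whenever }0\leq t'-t<c\,\chi(t)^{2-k}.
\end{align}

We claim that \eqref{region} holds for all time. Otherwise, consider the first time at which $E=2C_1\chi^k$. By \eqref{halving}, $\chi>0$ at that time, and \eqref{Ebound} gives $z\geq\chi^{k/2}$. Hence
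\begin{align*}
\frac{d}{dt}\left(E-2C_1\chi^k\right)\leq-z\left(\chi^{k/2}-2kC_1C_2\chi^{k-1}\right)<0 .
\end{align*}
This is impossible at a first time of equality, which proves the claim.

The solution converges to an Einstein metric, so $\chi(t)\to0$. Let $t_j$ be the first time at which $\chi=2^{-j}\chi(0)$. By \eqref{halving}, we have $t_j\geq c\,(2^{1-j}\chi(0))^{2-k}$ for $j\geq1$. On $[t_j,t_{j+1}]$ we have $\chi\geq2^{-j-1}\chi(0)$. Therefore
\begin{align*}
\chi(t)\geq\tfrac14\left(\frac ct\right)^{1/(k-2)}\qquad\text{for all }t\geq t_1 .
\end{align*}
For initial metrics of other volumes, the same bound follows by rescaling, with a different constant.

Finally, let $g'\in\cU$ be Einstein and let $\varphi^*g(t)\in\cU$. Then $\chi(g')=0$. Applying Lemma \ref{xilip} to the segment between these two metrics, we obtain
\begin{align*}
\chi(g(t))=\chi(\varphi^*g(t))\leq C\|\varphi^*g(t)-g'\| .
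\end{align*}
Since $\frac1{k-2}<\alpha$, the asserted lower bound holds for all large $t$.
\end{proof}

\end{document}
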